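\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\KA{\ensuremath{\mathsf{KA}}}
\newcommand\KAT{\ensuremath{\mathsf{KAT}}}
\newcommand\RKAT{\ensuremath{\mathsf{RKAT}}}
\renewcommand\P{\ensuremath{\mathsf{P}}}
\newcommand\B{\ensuremath{\mathsf{B}}}
\newcommand\Cl{\ensuremath{\mathsf{C}}}
\newcommand\At{\ensuremath{\mathsf{At}}}
\newcommand\Th{\mathrm{Th}}
\newcommand\Acc{\mathrm{Acc}}
\newcommand\imp{\mathbin{\rightarrow}}
\newcommand\nats{\mathbb{N}}
\newcommand\la{\mathtt{a}}
\newcommand\lb{\mathtt{b}}
\newcommand\fu{\mathbin{\diamond}}
\renewcommand\emptyset{\varnothing}

\begin{document}

\title{Only $r=0$ Can Be Eliminated Modularly\\ in Kleene Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
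\maketitle

\begin{abstract}
\noindent
Hardin proved that in Kleene algebra with tests a hypothesis $r=0$ can be
eliminated whatever other hypotheses accompany it, and asked whether other
hypotheses have this property. We determine exactly which ones do. From a
finite set $F$ of hypotheses we compute a term $r_F$. If $F$ implies
$r_F=0$, then $F$ can be eliminated alongside any other hypotheses.
Otherwise there is an eliminable set $E$, using two further program symbols,
such that the consequences of $E\wedge F$ are as hard as the entire Horn
theory: $\Sigma^0_1$-complete over all algebras, and $\Pi^1_1$-complete over
$*$-continuous or relational algebras.
\end{abstract}

\section{Introduction}

Kleene algebra with tests (\KAT) is an algebra of regular expressions and
Boolean guards in which one can calculate with while programs \cite{Koz97}.
Its equations are decidable, and the same equations hold in all algebras, in
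the $*$-continuous ones ($\KAT^*$), and in the relational ones (\RKAT)
\cite{KS96}.

Most applications also need facts about the atomic programs, for example
that two of them commute or that one establishes a postcondition. These lead
to Horn formulas $E\imp s=t$, whose validity is $\Sigma^0_1$-complete over
\KAT\ and $\Pi^1_1$-complete over $\KAT^*$ and \RKAT\ \cite{Koz02,HK03}. The
usual remedy is to \emph{eliminate} the hypotheses $E$, by translating the
formula into an equation. Cohen \cite{Coh94} did this for hypotheses $r=0$,
which in the presence of tests express Hoare triples \cite{KS96,Koz00}.

Since a proof usually involves hypotheses of several kinds, one wants
elimination techniques that can be combined. Hardin showed that the technique
for $r=0$ combines with every other. Below, $u$ is the star of the sum of all
atomic programs.

\begin{thm}[{\cite[Theorem 3.2]{Har05}}]
\label{thm:hardin}
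Let $\Cl$ be $\KAT$, $\KAT^*$ or $\RKAT$. For every finite set $E$ of
hypotheses and all terms $r,s,t$,
\[
\Cl\models E\wedge r=0\imp s=t
\iff
\Cl\models E\imp s+uru=t+uru .
\]
\end{thm}

His paper ends by asking which other hypotheses can be eliminated, and
whether this can be done in the presence of further hypotheses. On the first
question much has been learned, through string rewriting \cite{KM14}, closed
languages \cite{DKPP19,MPW26}, and constructions on automata
\cite{PRW24,CK26}. For commutativity conditions, the decidable cases are now
known exactly \cite{XZKW26}. On the second question, the closest work is that
of Pous, Rot and Wagemaker \cite{PRW24}, who give sufficient conditions for
combining eliminations; these have to be checked for the particular sets being
combined. Nakamura \cite[Appendix A]{Nak25} extends the relational case of
Theorem~\ref{thm:hardin} to richer signatures. To our knowledge, no earlier
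result says which hypotheses combine with all others.

Our main result, Theorem~\ref{thm:main}, answers this question by extending
Theorem~\ref{thm:hardin} to a dichotomy for \emph{every} finite set $F$ of
hypotheses, over each of the three classes. Either $F$ is equivalent to an
explicit equation $r_F=0$, and Hardin's translation removes it, or there is
an eliminable $E$ for which $E\wedge F$ has the greatest complexity that any
finite set of hypotheses can have. In the second case no computable
translation, of whatever shape, can remove $F$ and leave the other hypotheses
in place. This case includes hypotheses as simple as $p\leq 1$, $pp\leq p$ and
$p=q$.

The idea is to write down the rules of a universal machine, but to cut each
rule in two, leaving a gap that only $F$ can bridge. Without $F$, every
computation is stuck after two steps, and the rules can be eliminated. With
$F$, the machine runs. The difficulty is to show that it runs correctly: $F$
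is arbitrary, and we must build models of $F$ and the machine together, even
when the only useful models of $F$ fail to be $*$-continuous.

A related result, Theorem~\ref{thm:recognize}, gives the exact complexity of
deciding which case applies. It follows that the dividing line is different
for each of the three classes.

\section{Preliminaries}

The first three subsections recall standard material. The last two develop
the tools for the main proof.

\subsection{Kleene Algebra}

\begin{defi}
A \emph{Kleene algebra} is an idempotent semiring, ordered by
$x\leq y\Leftrightarrow x+y=y$, with an operation $^*$ such that
\[
1+xx^*\leq x^*,\quad 1+x^*x\leq x^*,\quad
xz\leq z\imp x^*z\leq z,\quad zx\leq z\imp zx^*\leq z .
\]
It is \emph{$*$-continuous} if $xy^*z=\sup_n xy^nz$ always holds. It is
\emph{relational} if it is a subalgebra of the algebra $2^{X\times X}$ of
binary relations on some set $X$, its \emph{base}.
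\end{defi}

A \emph{quantale} is a complete lattice with a monoid operation that
distributes over arbitrary joins. With $x^*=\sup_n x^n$, it is a
$*$-continuous Kleene algebra. Conversely, every $*$-continuous Kleene algebra
embeds in a quantale \cite{Con71,Koz90}.

The $Y\times Y$ matrices over a quantale form a quantale for any set $Y$. For
finite $Y$, the $Y\times Y$ matrices over a Kleene algebra form a Kleene
algebra \cite{Koz94}. In both cases the star of a diagonal matrix is computed
along the diagonal, and the star of a block triangular matrix is block
triangular.

\subsection{Kleene Algebra with Tests}

\begin{defi}
A \emph{Kleene algebra with tests} is a Kleene algebra with a distinguished
set of \emph{tests}, which form a Boolean algebra under $+,\cdot,0,1$ and a
complement $c\mapsto\overline c$. We write \KAT, $\KAT^*$ and \RKAT\ for the
classes of all, all $*$-continuous, and all relational such algebras, closed
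under isomorphism. Thus $\RKAT\subseteq\KAT^*\subseteq\KAT$. Throughout,
$\Cl$ is one of these three classes.
\end{defi}

We fix finite sets $\P$ of program symbols and $\B$ of test symbols. Terms
are built from these, with complement applied only to Boolean terms. Taking
$\B=\emptyset$ gives the versions of our results for plain Kleene algebra. The
term $u=(\sum_{p\in\P}p)^*$ satisfies $\KAT\models t\leq u$ for every term
$t$.

An \emph{atom} is a product containing exactly one of $c,\overline c$ for each
$c\in\B$; let $\At$ be the set of atoms. A \emph{guarded string} of length
$n\geq0$ is a word $\alpha_0p_1\alpha_1\cdots p_n\alpha_n$ with
$\alpha_i\in\At$ and $p_i\in\P$. Its \emph{label} is $p_1\cdots p_n$. We often
say just \emph{string}, and when $\B=\emptyset$ we identify a string with its
label. The product $v\fu v'$ is defined when the last atom of $v$ is the first
atom of $v'$, and is their concatenation with these two atoms merged. The
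string $\gamma$ is a \emph{factor} of $v\fu\gamma\fu v'$.

Sets of strings form a Kleene algebra with tests, with a standard
interpretation $G$: the set $G(p)$ consists of the strings with label $p$, and
$G(c)$ of the atoms below $c$. Kozen and Smith \cite{KS96} proved that
\begin{gather}
\KAT\models s\leq t\iff G(s)\subseteq G(t),\label{eq:complete}\\
I(t)=\sup\nolimits_{\sigma\in G(t)}I(\sigma)
\quad\text{for interpretations $I$ into members of $\KAT^*$.}\label{eq:sup}
\end{gather}
The sets $G(t)$ are exactly the regular languages over $\At\cup\P$ that
consist of guarded strings, and the correspondence is effective in both
directions. In particular, given terms $e$ and $f$, we can compute a term
$e-f$ with $G(e-f)=G(e)\setminus G(f)$.

We will form quotients by means of nuclei, a standard device in the theory of
quantales \cite{Ros90}.

\begin{defi}
A \emph{nucleus} on $K\in\KAT$ is a monotone map $j:K\to K$ such that
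$x\leq j(x)=j(j(x))$, $x\,j(y)\leq j(xy)$, and $j(x)\,y\leq j(xy)$.
\end{defi}

\begin{lem}
\label{lem:nucleus}
If $j$ is a nucleus on $K$, then $j(x)=j(y)$ defines a congruence. The
quotient $K/j$ is in \KAT, and it is $*$-continuous if $K$ is. Its order is
given by $[x]\leq[y]\Leftrightarrow x\leq j(y)$.
\end{lem}

\begin{proof}
The definition gives $j(x+y)=j(j(x)+j(y))$ and $j(xy)=j(j(x)j(y))$. From
$1+j(x)j(x^*)\leq j(x^*)$ we get $j(x)^*\leq j(x^*)$, so
$j(j(x)^*)=j(x^*)$. If $c,d$ are tests with $[c]=[d]$, then
$[\overline c]=[\overline c\,(d+\overline d)]
=[\overline c\,(c+\overline d)]\leq[\overline d]$, and symmetrically. So we
have a congruence, and $j(x+y)=j(y)$ holds exactly when $x\leq j(y)$.

The equational axioms pass to the quotient. If $xz\leq j(z)$, then
$x\,j(z)\leq j(z)$, so $x^*z\leq x^*j(z)\leq j(z)$. The other implication for
$^*$ is symmetric. Finally, if $K$ is $*$-continuous and $xy^nz\leq j(k)$ for
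all $n$, then $xy^*z\leq j(k)$.
\end{proof}

\subsection{Universal Horn Formulas}

A \emph{hypothesis} is an inequality between terms; an equation counts as two
inequalities. We write $\Cl\models E\imp s=t$ if every interpretation into a
member of $\Cl$ that satisfies the hypotheses $E$ also satisfies $s=t$. Let
$\Th_\Cl(E)$ be the set of all such equations $s=t$ over $\P$ and $\B$. For
finite $E$ this set is $\Sigma^0_1$ if $\Cl=\KAT$, and $\Pi^1_1$ if $\Cl$ is
$\KAT^*$ or \RKAT\ \cite{Koz02,HK03}.

\begin{defi}
$E$ is \emph{eliminable over $\Cl$} if there is a computable map
$t\mapsto t^\circ$ on terms over $\P$ and $\B$ such that, for all $s$ and $t$,
we have $\Cl\models E\imp t=t^\circ$ and
\[
\Cl\models E\imp s=t\iff\KAT\models s^\circ=t^\circ .
\]
\end{defi}

This is modeled on the notion of a reduction to the empty set of hypotheses
\cite{KM14,DKPP19,PRW24}. It implies that $\Th_\Cl(E)$ is decidable.

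\subsection{Marked Systems}

In this subsection $\la$ and $\lb$ are two distinct symbols of $\P$. We use
the word $\lb\lb$ to mark the position of the head of a machine.

\subsubsection{Safe Sets and Their Models}

A \emph{mark} in a string is an occurrence of $\lb\lb$ in its label. Marks may
overlap, so $\lb\lb\lb$ has two. Put
\[
\mu=\lb\lb\lb+\lb\lb\,u\,\lb\lb .
\]
Then $G(u\mu u)$ is the set of strings with at least two marks.

\begin{defi}
A term $t$ is \emph{marked} if every string in $G(t)$ has exactly one mark and
has a label that begins and ends with $\la$. (So $0$ is marked.) A
\emph{marked system} is a finite set $D$ of inequalities between marked terms.

A \emph{redex} of a string $\sigma$ consists of a hypothesis $g\leq h$ in $D$
and a factorization $\sigma=v\fu\gamma\fu v'$ with $\gamma\in G(g)$. Its
\emph{successors} are the strings $v\fu\delta\fu v'$ with $\delta\in G(h)$;
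they have as many marks as $\sigma$. A set $S$ of strings with one mark is
\emph{safe} for $D$ if every redex of every member of $S$ has a successor in
$S$.
\end{defi}

Safety is dual to the closure condition of \cite{DKPP19}. For marked systems
it also yields relational models.

\begin{lem}
\label{lem:model}
Let $S$ be a set of strings with one mark. There is a relational
interpretation $M$, on a disjoint union $Y=Y_L\cup Y_R$, with the following
properties.
\begin{enumerate}
\item[(i)] No $M(p)$ meets $Y_R\times Y_L$. Also
$M(\lb\lb)\subseteq Y_L\times Y_R$ and $M(\mu)=\emptyset$.
\item[(ii)] $M$ satisfies every marked system for which $S$ is safe.
\item[(iii)] Suppose that $\sigma$ is in $S$ or has no mark, and that $G(t)$
is disjoint from $S\cup\{\sigma\}$. Then $M(\sigma)\not\subseteq M(t)$.
\end{enumerate}
If $S$ is finite and we require (iii) only for $\sigma\in S$, then $Y$ can be
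taken finite.
\end{lem}

\begin{proof}
For each string $v$ without marks, take a point $L_v\in Y_L$, at which the
last atom of $v$ holds, and a point $R_v\in Y_R$, at which the first atom of
$v$ holds. This interprets the tests. The relation $M(p)$ contains the edges
\[
L_v\to L_{vp\alpha}\qquad\text{and}\qquad R_{\alpha pv}\to R_v
\]
whenever these points exist. In addition, $M(\lb)$ contains a \emph{crossing}
edge $L_v\to R_{v'}$ whenever the label of $v$ ends in $\lb$ and
$v\,\lb\,v'\in S$. Each path spells a string, and $M(t)$ consists of the pairs
of endpoints of paths that spell members of $G(t)$.

Consider two consecutive $\lb$-edges. They cannot both lie in $Y_L$ or both in
$Y_R$, since the subscripts have no marks. The first cannot be a crossing
edge, since no member of $S$ contains $\lb\lb\lb$ in its label. So the second
is a crossing edge. A path crosses at most once, and (i) follows.

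Let $\gamma$ have one mark, and write $\gamma=\gamma_1\lb\gamma_2$, displaying
the second $\lb$ of the mark. A path spelling $\gamma$ must go from some $L_v$
to $L_{v\fu\gamma_1}$, cross to some $R_{\gamma_2\fu v'}$, and continue to
$R_{v'}$. Conversely, if $v\fu\gamma\fu v'\in S$, then $v\fu\gamma_1$ and
$\gamma_2\fu v'$ have no marks, and this path exists. Hence
\begin{equation}
\label{eq:onemark}
M(\gamma)=\{(L_v,R_{v'})\mid v\fu\gamma\fu v'\in S\}.
\end{equation}
Now (ii) is immediate from the definition of safety.

For (iii), let $\alpha$ and $\beta$ be the first and last atoms of $\sigma$.
If $\sigma$ has no mark, there is exactly one path from $L_\alpha$ to
$L_\sigma$, and it spells $\sigma$. If $\sigma\in S$, then
$(L_\alpha,R_\beta)\in M(\sigma)$. Any path from $L_\alpha$ to $R_\beta$ has a
crossing edge preceded by a $\lb$-edge, so by \eqref{eq:onemark} it spells a
member of $S$. In both cases we have a pair in $M(\sigma)\setminus M(t)$.

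If $S$ is finite, keep only the points whose subscripts are factors of members
of $S$. This preserves (i) and \eqref{eq:onemark}, and hence the remaining
claims.
\end{proof}

\subsubsection{A Universal System}

For $i\geq0$, let $\kappa_i$ be the marked word
\[
\kappa_i=\la\,\lb\,\la^{i+1}\,\lb\lb\,\la .
\]
A string with one mark has \emph{type $i$} if its label contains $\kappa_i$.
It has at most one type, and the position of $\kappa_i$ is determined by the
mark.

Fix a standard numbering of the programs that take no input and have access to
an oracle $\nats\to\nats$. Let $\Acc$ be the set of $n$ such that program $n$
halts with output $1$ for every oracle. This set is $\Pi^1_1$-complete, by
Kleene's normal form \cite[Chapter 16]{Rog67}. For $i=0,1$, let $A_i$ be the
set of $n$ such that program $n$ halts with output $i$ without consulting the
oracle.

The next lemma is a version of the familiar encoding of Turing machines by
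rewriting rules, used for Kleene algebra in \cite{Koz02}. Its safe sets are
taken over the program symbols $\la,\lb$ with no tests, so they are sets of
words.

\begin{lem}
\label{lem:machine}
There are a marked system $D=\{\ell_i\leq h_i\mid1\leq i\leq m\}$ and a
computable sequence of marked words $\sigma_n$, all over $\{\la,\lb\}$, such
that each $\ell_i$ is a word, all words of $\ell_i$, $h_i$ and $\sigma_n$ have
type $0$, and the following hold.
\begin{enumerate}
\item[(i)] If $n\in\Acc$, then $\KAT^*\models D\imp\sigma_n=0$. If $n\in A_1$,
then $\KAT\models D\imp\sigma_n=0$.
\item[(ii)] If $n\notin\Acc$, then $\sigma_n$ belongs to a set of words of
type $0$ that is safe for $D$. If $n\in A_0$, this set can be taken finite.
\end{enumerate}
\end{lem}

\begin{proof}
Take a one-tape Turing machine that is deterministic except in one state,
where it guesses a natural number by inserting a block of tally symbols
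$\bullet$. On input $n$ it simulates program $n$, guessing and recording each
value of the oracle when that value is first needed. It accepts if the output
is $1$, and rejects if there is any other output. Thus $n\in\Acc$ exactly when
every maximal run on input $n$ accepts.

Write a configuration as the tape contents between two end markers, with the
state symbol inserted at the head. The state symbol $q$ then always has
neighbors $x$ and $y$. An ordinary move is a rule $xqy\leq\eta$, where $\eta$
is a word with one state symbol. A guess is a rule
$xqy\leq x\,{\bullet}^*\,q'y$. For the accepting state we take all rules
$xqy\leq0$, and for the rejecting state we take no rules. There is at most one
rule for each triple $xqy$.

Give the tape symbols, end markers and states distinct codes in
$\{\la\la,\la\lb\}^k\la$, for a fixed large $k$, and append $\kappa_0$ to the
code of each state. Let $D$ consist of the coded rules, and let $\sigma_n$ be
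the coded initial configuration on input $n$. All the $\ell_i$ have the same
length and have their mark in the same place. So a coded configuration has at
most one redex, whose successors are the codes of the next configurations.

For (i), suppose $\sigma_n$ is nonzero in a $*$-continuous model of $D$.
Whenever a configuration $v\ell_iv'$ is nonzero, so is $vh_iv'$. That
configuration is therefore not accepting, and by $*$-continuity it has a
nonzero successor. Repeating this gives a maximal run that does not accept, so
$n\notin\Acc$. If $n\in A_1$, the run on $n$ makes no guesses and gives a
finite chain $\sigma_n\leq\cdots\leq0$ in every model of $D$.

For (ii), take the configurations of a maximal run that does not accept. If
$n\in A_0$, this run is finite.
\end{proof}

\subsection{Adjoining an Element That Detects Zero}

The full relation $\top$ on a set satisfies Tarski's rule:
$\top k\top=\top$ for every $k\neq0$. We need an element with this property
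over an arbitrary algebra. Without $*$-continuity we cannot pass to a
quantale, so we adjoin formal operators of finite rank instead.

\begin{lem}
\label{lem:omega}
Let $K\in\Cl$ have $0\neq1$. There are a Kleene algebra $K^\sharp$ containing
$K$ as a subalgebra and a nonzero $\omega\in K^\sharp$ such that
\[
\omega k\omega=\omega\qquad\text{for all nonzero }k\in K .
\]
Moreover, let $Y$ be a set, finite if $\Cl=\KAT$. Then the $Y\times Y$
matrices over $K^\sharp$ form a member of $\Cl$, whose tests are the scalar
matrices given by the tests of $K$.
\end{lem}

\begin{proof}
If $\Cl=\RKAT$ and $K$ has base $X$, take $K^\sharp=2^{X\times X}$ and
$\omega=X\times X$. The matrices are the relations on $Y\times X$.

If $\Cl=\KAT^*$, embed $K$ in a quantale $Q$. Let $K^\sharp$ be the quantale
of join-preserving maps $Q\to Q$, composed from left to right, and identify
$k\in K$ with the map $x\mapsto xk$. Let $\omega$ send $0$ to $0$ and every
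other element to $1$. For $k\neq0$, the map $\omega k\omega$ does the same.

Now let $\Cl=\KAT$. We first construct $K^\sharp$ as a semiring. Call a map
$\chi:K\to\{0,1\}\subseteq K$ a \emph{character} if it preserves $0$ and $+$.
For each $k$ there is a character that vanishes exactly on the elements below
$k$, so characters separate the points of $K$. Let $\nu$ be the character that
vanishes only at $0$. For a finite formal sum $Z=\sum_ix_i\otimes y_i$ with
$x_i,y_i\in K$, define two elements of $K$ by
\[
Z\chi=\sum_ix_i\,\chi(y_i),\qquad\chi Z=\sum_i\chi(x_i)\,y_i .
\]
For any two characters, $\chi'$ applied to $Z\chi$ equals $\chi$ applied to
$\chi'Z$. Hence $Z\chi=Z'\chi$ for all $\chi$ if and only if
$\chi Z=\chi Z'$ for all $\chi$. Identify $Z$ with $Z'$ when this is so. The
result is a semilattice $T$ with $0$, whose order can be tested on either
side, and $\otimes$ preserves $0$ and $+$ in each argument.

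Extend the following products additively:
\begin{gather*}
k(x\otimes y)=kx\otimes y,\qquad(x\otimes y)k=x\otimes yk,\\
(x\otimes y)(x'\otimes y')=x\otimes\nu(yx')\,y' .
\end{gather*}
They respect the identification, since
\[
(kZ)\chi=k(Z\chi),\qquad\chi(Zk)=(\chi Z)k,\qquad(ZZ')\chi=Z\chi',
\]
where $\chi'$ is the character $y\mapsto\nu(y\cdot(Z'\chi))$. They preserve
$0$ and $+$ in each argument. They are also associative, as one sees by
multiplying any three factors of the forms $k$ and $x\otimes y$. So
$K^\sharp=K\times T$, with elements written $k+Z$, is an idempotent semiring
extending $K$. The element $\omega=1\otimes1$ is nonzero because
$\omega\nu=1$, and $\omega k\omega=1\otimes\nu(k)$.

It remains to define $^*$. Call $x\in K^\sharp$ \emph{iterable} if there is an
element $x^*$ with $1+xx^*\leq x^*$ such that, for all $z\in K^\sharp$,
\[
xz\leq z\imp x^*z\leq z,\qquad zx\leq z\imp zx^*\leq z .
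\]
Such an $x^*$ is the least solution of $1+xz\leq z$, so it is unique. It also
satisfies $1+x^*x\leq x^*$, since $x\leq x^*$ and $x^*x^*\leq x^*$. We must
therefore show only that every element is iterable.

First, each $k\in K$ is iterable, with the star it has in $K$. Indeed,
$k(k'+Z)\leq k'+Z$ means that $kk'\leq k'$ and $k(Z\chi)\leq Z\chi$ for all
$\chi$. These are inequalities in $K$, so we may replace $k$ by $k^*$ in them.
For multiplication on the right, use $\chi Z$ instead.

Second, each $y=k\otimes k'$ satisfies $yy\leq y$, so it is iterable with
$y^*=1+y$.

Third, if $x$ and $yx^*$ are iterable, then so is $x+y$, with star
$s=x^*(yx^*)^*$. For we have $1\leq s$, $xs\leq s$, and
$ys\leq(yx^*)^*\leq s$. If $(x+y)z\leq z$, we obtain in turn $x^*z\leq z$,
$yx^*z\leq z$, and $sz\leq z$. If $z(x+y)\leq z$, we obtain in turn
$zx^*\leq z$, $zyx^*\leq z$, and $zs\leq z$.

Finally, any right multiple of $k\otimes k'$ has the form $k\otimes k''$. By
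the second and third observations, adding $k\otimes k'$ to an iterable element
gives an iterable element. Induction on the number of summands of $Z$ now
shows that every $k+Z$ is iterable.
\end{proof}

\section{Main Results}

\subsection{The Dichotomy}

\begin{defi}
For a finite set $F$ of hypotheses, let
\[
r_F=\sum_{(e\leq f)\in F}(e-f).
\]
We call $F$ \emph{Hoare over $\Cl$} if $\Cl\models F\imp r_F=0$.
\end{defi}

Since $\KAT\models e\leq(e-f)+f$, the equation $r_F=0$ always implies $F$. So
a Hoare set is equivalent over $\Cl$ to $r_F=0$.

\begin{thm}
\label{thm:main}
Let $\Cl$ be $\KAT$, $\KAT^*$ or $\RKAT$. Let $F$ be a finite set of
hypotheses, and suppose that two symbols $\la,\lb\in\P$ do not occur in $F$.
\begin{enumerate}
\item[(A)] If $F$ is Hoare over $\Cl$, then for every set $E$ of hypotheses
and all terms $s,t$,
\[
\Cl\models E\wedge F\imp s=t\iff\Cl\models E\imp s+ur_Fu=t+ur_Fu .
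\]
\item[(B)] Otherwise there is a finite set $E$ of hypotheses, eliminable over
all three classes by a single map, such that $\Th_\Cl(E\wedge F)$ is
$\Sigma^0_1$-complete if $\Cl=\KAT$, and $\Pi^1_1$-complete if $\Cl$ is
$\KAT^*$ or $\RKAT$. This holds already for the equations $\sigma=0$ with
$\sigma$ a word over $\{\la,\lb\}$.
\end{enumerate}
\end{thm}

Note that nothing is assumed about the shape of $F$. The condition on $\la$
and $\lb$ can always be met by enlarging $\P$, and only allows the other
hypotheses to mention two programs that $F$ does not. It is not needed for
(A). We show in Section~\ref{sec:apart} that one spare symbol would not be
enough for (B).

We divide the proof into four lemmas. The first gives (A), which for finite
$E$ is Theorem~\ref{thm:hardin} applied to $r_F$. The other three give (B).

The quotient in the first lemma is Hardin's. He left aside whether it is
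relational when the original algebra is, and handled \RKAT\ by proof theory.
We show that it is relational, by an argument close to Nakamura's use of
submodels \cite[Appendix A]{Nak25}.

\begin{lem}
\label{lem:positive}
For every set $E$ of hypotheses and all terms $r,s,t$,
\[
\Cl\models E\wedge r=0\imp s=t\iff\Cl\models E\imp s+uru=t+uru .
\]
\end{lem}

\begin{proof}
The implication from right to left holds because $r=0$ gives $uru=0$. For the
converse, let $I$ be an interpretation into a member of $\Cl$ that satisfies
$E$. Let $K\in\Cl$ be its image, and put $\top=I(u)$ and $\bot=I(uru)$. Every
$k\in K$ is below $\top$, so $k\bot\leq\bot$ and $\bot k\leq\bot$. Thus
$j(k)=k+\bot$ is a nucleus on $K$, and $K/j$ satisfies $E\wedge r=0$. Once we
know that $K/j\in\Cl$, we can conclude that $I(s)+\bot=I(t)+\bot$.

By Lemma~\ref{lem:nucleus}, only the relational case remains. There $\top$ is
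a preorder on the base. For each $(x,y)\in\top\setminus\bot$, let
\[
X_{xy}=\{z\mid(x,z)\in\top\text{ and }(z,y)\in\top\},\qquad
\rho_{xy}(k)=k\cap(X_{xy}\times X_{xy}).
\]
A $\top$-path with both ends in $X_{xy}$ stays in $X_{xy}$, so $\rho_{xy}$ is
a homomorphism from $K$ to the relations on $X_{xy}$. It sends $\bot$ to
$\emptyset$, because $(x,y)\notin\bot=\top\bot\top$. So $k\leq k'+\bot$
implies $\rho_{xy}(k)\subseteq\rho_{xy}(k')$. If instead some pair $(x,y)$ is
in $k$ but not in $k'+\bot$, then it is in
$\rho_{xy}(k)\setminus\rho_{xy}(k')$. Hence the maps $\rho_{xy}$ together
embed $K/j$ in the relations on the disjoint union of the sets $X_{xy}$.
\end{proof}

The next lemma finds a single string on which $F$ has an effect other than
making it zero.

\begin{lem}
\label{lem:witness}
If $F$ is not Hoare over $\Cl$, then there are a hypothesis $e\leq f$ in $F$
and a string $w\in G(e)\setminus G(f)$ such that
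$\Cl\not\models F\imp w=0$.
\end{lem}

\begin{proof}
Take $K\in\Cl$ and $I$ with $K,I\models F$ and $I(r_F)\neq0$. If $K$ is
$*$-continuous, then \eqref{eq:sup} gives $w\in G(r_F)$ with $I(w)\neq0$. So
assume $\Cl=\KAT$. Now $I$ may vanish on every string of $r_F$, and we may
have to change the model.

Let $z$ be the sum of the terms $u\,\alpha'(e-f)\beta'\,u$, over all $e\leq f$
in $F$ and all atoms $\alpha',\beta'$ with $I(\alpha'(e-f)\beta')=0$. Then
$I(z)=0$, so $G(r_F)\not\subseteq G(z)$ by \eqref{eq:complete}. Choose a
shortest $w\in G(r_F)\setminus G(z)$. If $I(w)\neq0$ we are done, so suppose
$I(w)=0$. Let $\alpha$ and $\beta$ be the first and last atoms of $w$, and let
$W$ be its set of factors. A string with a factor in $G(z)$ is itself in
$G(z)$, so $W$ is disjoint from $G(z)$. By the choice of $w$,
\begin{equation}
\label{eq:minimal}
G(r_F)\cap W=\{w\}.
\end{equation}

Let $K'$ be the algebra of terms, with $s$ and $t$ identified when $I(s)=I(t)$
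and $G(s)\cap W=G(t)\cap W$. Adding all strings outside $W$ is a nucleus on
sets of strings, and $K'$ embeds in the product of $K$ with the resulting
quotient. So $K'\in\KAT$. On $K'$ define
\[
j(t)=\begin{cases}t+w&\text{if }I(\alpha t\beta)\neq0,\\
t&\text{otherwise.}\end{cases}
\]
This map is monotone, and $t\leq j(t)=j(j(t))$ because $I(w)=0$. To check that
$s\,j(t)\leq j(st)$, we may assume $I(\alpha t\beta)\neq0$, and must show
$sw\leq j(st)$. If $\alpha\notin G(s)$, then all strings of $sw$ are longer
than $w$, so $sw=0$ in $K'$. If $\alpha\in G(s)$, then $sw=w$ in $K'$, and
$I(\alpha st\beta)\geq I(\alpha t\beta)\neq0$, so $w\leq j(st)$. Symmetrically,
$j(t)\,s\leq j(ts)$. Thus $j$ is a nucleus.

In $K'/j$ we have $w\neq0$, since $j(0)=0$ and $w\in W$. To see that $F$ holds
there, let $e\leq f$ be in $F$. It is enough to show $e-f\leq j(f)$ in $K'$.
We have $I(e-f)\leq I(e)\leq I(f)$. By \eqref{eq:minimal}, the only member of
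$W$ that can lie in $G(e-f)$ is $w$. If it does, then
$I(\alpha(e-f)\beta)\neq0$, because $w\notin G(z)$. Hence
$I(\alpha f\beta)\neq0$, and $j(f)=f+w$, as required.
\end{proof}

For the next two lemmas, assume that $F$ is not Hoare over $\Cl$. Fix $w$ and
$f$ as in Lemma~\ref{lem:witness}; neither contains $\la$ or $\lb$. With $D$
as in Lemma~\ref{lem:machine}, define
\begin{align*}
E_0&=\{\ell_i\leq\kappa_i\,w\,\la,\quad\kappa_i\,f\,\la\leq h_i
\mid1\leq i\leq m\},\\
E&=E_0\cup\{\mu=0\}.
\end{align*}
Then $E_0$ is a marked system. Since $F$ implies $w\leq f$, we have
\begin{equation}
\label{eq:unlock}
\KAT\models E\wedge F\imp\ell_i\leq h_i\qquad(1\leq i\leq m).
\end{equation}

\begin{lem}
\label{lem:elim}
$E$ is eliminable over $\KAT$, $\KAT^*$ and $\RKAT$, by the same map.
\end{lem}

\begin{proof}
All redexes in this proof are for $E_0$. For a set $X$ of strings, let
\[
\Phi(X)=X\cup\{\sigma\mid\text{some redex of $\sigma$ has all its successors
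in }X\}.
\]
This is one step of the closure operation of \cite{DKPP19}.

\emph{One step is computable and provable.} Given $t$, compute a homomorphism
$\theta$ from $(\At\cup\P)^*$ to a finite monoid that recognizes $G(t)$.
Classify each left context $v=v_0\alpha$ by the pair $(\theta(v_0),\alpha)$,
and each right context $v'=\beta v_0'$ by the pair $(\beta,\theta(v_0'))$.
There are finitely many classes, each is regular, and we can compute a term
for each. The strings $v\fu\delta\fu v'$ with $\delta\in G(h)$ are the words
$v_0\delta v_0'$ with $\delta\in G(\alpha h\beta)$. So whether they all lie in
$G(t)$ depends only on the classes of $v$ and $v'$. Put
\[
t'=t+\sum y\,g\,y',
\]
summing over all $g\leq h$ in $E_0$ and all terms $y,y'$ for a left and a
right class such that $G(yhy')\subseteq G(t)$. Then $G(t')=\Phi(G(t))$. Under
$E_0$ we have $ygy'\leq yhy'\leq t$ by \eqref{eq:complete}, so
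$\KAT\models E_0\imp t'=t$. Define
\[
t^\circ=(t+u\mu u)'' .
\]
Then $\KAT\models E\imp t^\circ=t$.

\emph{Two steps suffice.} Let $X_n=\Phi^n(G(t+u\mu u))$, so that
$X_2=G(t^\circ)$. We claim that $X_3=X_2$. Strings with two or more marks are
in $X_0$. A string without redexes, and in particular a string without marks,
is in $X_n$ only if it is in $X_0$.

Let $\sigma$ have one mark and type $0$. Any redex of $\sigma$ uses a
hypothesis $\ell_i\leq\kappa_iw\la$. In a successor, the factor between
$\kappa_i$ and the next $\la$ is $w$. This successor has type $i$, so a redex
of it would have to use $\kappa_if\la\leq h_i$, aligned at the mark, and this
would give $w\in G(f)$. So the successors have no redexes. Hence $\sigma$ is
in $X_n$ only if it is in $X_1$.

For any other string $\sigma$ with one mark, every redex uses a hypothesis
$\kappa_if\la\leq h_i$, and its successors have type $0$. Hence $\sigma$ is in
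$X_n$ only if it is in $X_2$. This proves the claim.

\emph{The translation is complete.} Let $S$ be the set of strings with one
mark that are not in $X_2$. Since $\Phi(X_2)=X_2$, this set is safe for $E_0$.
The interpretation $M$ of Lemma~\ref{lem:model} therefore satisfies $E$. Any
string $\sigma\notin X_2$ is in $S$ or has no mark, and $G(t)\subseteq X_2$,
so $M(\sigma)\not\subseteq M(t)$. Thus, for all $s$ and $t$,
\[
\RKAT\models E\imp s\leq t\quad\Longrightarrow\quad G(s)\subseteq G(t^\circ).
\]
Suppose $E\imp s=t$ is valid over any one of the three classes. Then
$E\imp s^\circ\leq t$ and $E\imp t^\circ\leq s$ are valid over \RKAT. Hence
$G(s^\circ)=G(t^\circ)$, and $\KAT\models s^\circ=t^\circ$. Conversely, if
$\KAT\models s^\circ=t^\circ$, then $E$ implies $s=s^\circ=t^\circ=t$ in every
algebra.
\end{proof}

\begin{lem}
\label{lem:counter}
Suppose $\sigma_n$ belongs to a set $S$ of words over $\{\la,\lb\}$ of type
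$0$ that is safe for $D$. If $\Cl=\KAT$, suppose also that $S$ is finite. Then
$\Cl\not\models E\wedge F\imp\sigma_n=0$.
\end{lem}

\begin{proof}
We first work over $\{\la,\lb\}$, without tests. Put
\begin{align*}
D'&=\{\ell_i\leq\kappa_i\la,\quad\kappa_i\la\leq h_i\mid1\leq i\leq m\},\\
S'&=S\cup\{v\,\kappa_i\la\,v'\mid1\leq i\leq m,\ v\ell_iv'\in S\}.
\end{align*}
Then $S'$ is safe for $D'$. Indeed, a redex of a word in $S$ has the form
$v\ell_iv'$, and we have added its successor. An added word
$v\,\kappa_i\la\,v'$ has type $i$, so its only redex is the one displayed. Its
successors are those of the redex $v\ell_iv'$ for $D$, and one of these is in
$S$. Let $M$ and $Y=Y_L\cup Y_R$ be given by Lemma~\ref{lem:model} for $S'$,
with $Y$ finite if $S$ is. Then $M$ satisfies $D'$, and
$M(\sigma_n)\neq\emptyset$.

By the choice of $w$, there are $K\in\Cl$ and $I$ with $K,I\models F$ and
$0\neq I(w)\leq I(f)$. Take $K^\sharp$ and $\omega$ from
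Lemma~\ref{lem:omega}. For a relation $\rho$ on $Y$, let $\langle\rho\rangle$
be the $Y\times Y$ matrix with entry $\omega$ at the pairs in $\rho$ and $0$
elsewhere. Define an interpretation $J$ into the matrix algebra, which is in
$\Cl$, as follows. Let
\[
J(\la)=\langle M(\la)\rangle,\qquad J(\lb)=\langle M(\lb)\rangle,
\]
and for every other program or test symbol $p$, let $J(p)$ be the scalar
matrix given by $I(p)$.

If $t$ contains neither $\la$ nor $\lb$, then $J(t)$ is the scalar matrix
given by $I(t)$. So $J$ satisfies $F$.

Since $\omega\omega=\omega$, we have $J(\eta)=\langle M(\eta)\rangle$ for
every nonempty word $\eta$ over $\{\la,\lb\}$. In particular
$J(\sigma_n)\neq0$. Since $\omega I(w)\omega=\omega I(f)\omega=\omega$, we
also have
\[
J(\kappa_iw\la)=J(\kappa_if\la)=\langle M(\kappa_i\la)\rangle .
\]
Now $J$ satisfies $E_0$, because
\[
J(\ell_i)=\langle M(\ell_i)\rangle\leq\langle M(\kappa_i\la)\rangle
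\leq\langle M(h_i)\rangle\leq J(h_i).
\]
For the last inequality, each pair in $M(h_i)$ lies in $M(\eta)$ for some word
$\eta$ of $h_i$, and $\langle M(\eta)\rangle=J(\eta)\leq J(h_i)$.

It remains to check $\mu=0$, using Lemma~\ref{lem:model}(i). We have
$J(\lb\lb\lb)=\langle\emptyset\rangle=0$. Every $J(p)$ vanishes on
$Y_R\times Y_L$, and hence so does $J(u)$. The matrix $J(\lb\lb)$ vanishes
outside $Y_L\times Y_R$. Therefore $J(\lb\lb\,u\,\lb\lb)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (A) is Lemma~\ref{lem:positive} with $r=r_F$.

For (B), the set $E$ is eliminable by Lemma~\ref{lem:elim}, and the upper
bounds hold for every finite set of hypotheses. For the lower bounds, let
\[
V=\{n\mid\Cl\models E\wedge F\imp\sigma_n=0\}.
\]
If $\Cl$ is $\KAT^*$ or \RKAT, then \eqref{eq:unlock} and
Lemmas~\ref{lem:machine} and~\ref{lem:counter} give $V=\Acc$, which is
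$\Pi^1_1$-complete.

If $\Cl=\KAT$, they give $A_1\subseteq V$ and $V\cap A_0=\emptyset$, and $V$
is recursively enumerable. We finish by effective inseparability, a method
brought to Kleene algebra in \cite{Kuz23,AZG25}. Let $X$ be recursively
enumerable. By the recursion theorem, we can compute from $k$ the number
$n(k)$ of a program that enumerates $X$ and $V$ in parallel, without using its
oracle. It outputs $1$ if it first finds $k\in X$, and $0$ if it first finds
$n(k)\in V$. The second outcome would put $n(k)$ in $V\cap A_0$, so it never
occurs. Hence $k\in X$ gives $n(k)\in A_1\subseteq V$, and $k\notin X$ gives
$n(k)\notin V$. So $V$ is $\Sigma^0_1$-complete.
\end{proof}

In particular, several possible meanings of modular elimination coincide.

\begin{cor}
\label{cor:equiv}
For $\Cl$ and $F$ as in Theorem~\ref{thm:main}, the following are equivalent.
Here $E$ ranges over finite sets of hypotheses, and eliminability is over
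$\Cl$.
\begin{enumerate}
\item[(i)] $F$ is Hoare over $\Cl$.
\item[(ii)] $F$ is equivalent over $\Cl$ to $r=0$ for some term $r$.
\item[(iii)] For every $E$, $\Th_\Cl(E\wedge F)$ is Turing reducible to
$\Th_\Cl(E)$.
\item[(iv)] If $E$ is eliminable, then so is $E\wedge F$.
\item[(v)] If $E$ is eliminable, then $\Th_\Cl(E\wedge F)$ is decidable.
\end{enumerate}
\end{cor}

\begin{proof}
We have seen that (i) implies (ii). By Lemma~\ref{lem:positive}, (ii) implies
(iii), and it implies (iv) by way of the map $t\mapsto(t+uru)^\circ$. Each of
(iii) and (iv) implies (v). Finally, (v) implies (i) by
Theorem~\ref{thm:main}(B).
\end{proof}

\subsection{Telling the Two Cases Apart}
\label{sec:apart}

The criterion is usually easy to apply. Let $p,q$ be distinct program symbols
and $c$ a test symbol. The hypothesis $cp=pc$ is Hoare over all three classes,
with $r_F=cp\overline c+\overline cpc$. On the other hand, each of
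\[
p\leq1,\quad1\leq p,\quad pp\leq p,\quad p=q,\quad pq=qp,\quad
1=p+q,\quad cp=c
\]
holds in the two-element algebra when every symbol is sent to $1$, and $r_F$
then has value $1$. So all of these fall under (B), over all three classes.
The last one is eliminated in \cite{Har05} in the presence of other
hypotheses, at the price of modifying them. Theorem~\ref{thm:main} shows that
some modification is unavoidable.

The answer can depend on the class. For relations, $\{p\leq1,\ pp=0\}$ implies
$p=0$, so this set is Hoare over \RKAT. It is not Hoare over $\KAT^*$, as the
three-element algebra $0<p<1$ with $pp=0$ shows. In general, the criterion is
as hard as the Horn theory itself.

\begin{thm}
\label{thm:recognize}
Suppose $|\P|\geq2$. The problem of deciding whether a given finite $F$ is
Hoare over $\Cl$ is $\Sigma^0_1$-complete for $\Cl=\KAT$, and
$\Pi^1_1$-complete for $\Cl=\KAT^*$ and $\Cl=\RKAT$.
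\end{thm}

\begin{proof}
The upper bounds hold because $r_F$ is computable from $F$. For the lower
bounds, apply Lemma~\ref{lem:machine} to any two symbols of $\P$, and consider
the marked system $F_n=D\cup\{\kappa_0\leq\sigma_n\}$.

If $\Cl\models D\imp\sigma_n=0$, then $F_n$ implies $\kappa_0=0$ over $\Cl$.
Every left side in $F_n$ contains $\kappa_0$, so $F_n$ is Hoare over $\Cl$.

If $n\notin\Acc$, let $S$ be the set of configurations of a maximal run on $n$
that does not accept. Let $S'$ consist of the words with one mark that have a
factor in $S$. A configuration contains the codes of both neighbors of its
state symbol. So an occurrence of $\ell_i$ in a word of $S'$ lies inside the
factor from $S$, and this redex has a successor in $S'$. The successor of a
redex for $\kappa_0\leq\sigma_n$ contains $\sigma_n$, so it is also in $S'$.
Thus $S'$ is safe for $F_n$. Lemma~\ref{lem:model} gives a relational model of
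$F_n$ in which $\sigma_n\neq0$, and hence $\kappa_0\neq0$; any remaining
symbols can be interpreted as $0$. Since $\kappa_0$ and $\sigma_n$ are
different words, $\kappa_0\leq r_{F_n}$. So $F_n$ is not Hoare over any of the
three classes.

Therefore $F_n$ is Hoare over $\KAT^*$, or over \RKAT, exactly when
$n\in\Acc$. Among programs with no oracle instructions, $F_n$ is Hoare over
\KAT\ exactly when $n\in A_1$, which is a $\Sigma^0_1$-complete condition.
\end{proof}

A set that is Hoare over \KAT\ is Hoare over $\KAT^*$, and
Theorem~\ref{thm:recognize} shows that the converse fails. The constructions
without $*$-continuity in Lemmas~\ref{lem:omega} and~\ref{lem:witness} thus
cover sets $F$ for which $*$-continuous models would not have sufficed.

Finally, one spare symbol is not enough for Theorem~\ref{thm:main}. Take
$\Cl=\KAT^*$, $\P=\{p,\la\}$, $\B=\emptyset$ and $F=\{p=1\}$, which is not
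Hoare. Substituting $1$ for $p$ turns any question about $\Th_\Cl(E\wedge F)$
into a Horn formula in the single letter $\la$. By \cite[Theorem 2]{DKPP19}, a
formula $E'\imp s\leq t$ without tests is valid over $\KAT^*$ exactly when
$G(s)$ is contained in every language $X\supseteq G(t)$ such that
$vG(h)v'\subseteq X$ implies $vG(g)v'\subseteq X$, for all words $v,v'$ and
all $g\leq h$ in $E'$. Regular languages in one letter are ultimately periodic
sets of numbers, so this condition can be written in the monadic second-order
theory of $(\nats,<)$, which is decidable \cite{Buc62}. Hence
$\Th_\Cl(E\wedge F)$ is decidable for every finite $E$.

\section{Conclusion and Further Questions}

Over each of \KAT, $\KAT^*$ and \RKAT, a finite set $F$ can be eliminated
alongside arbitrary other hypotheses exactly when it implies $r_F=0$. Every
other $F$ turns some eliminable set of hypotheses into one of maximal
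complexity. A general method for combining eliminations must therefore place
conditions on how the hypotheses interact, as the methods of \cite{PRW24} do,
unless one of the two sets is equivalent to $r=0$.

Some questions remain. What is the classification when $\P$ is fixed and $F$
leaves fewer than two of its symbols unused? Our set $E$ depends on $\P$
through $u$; can one choose a single $E$ that stays eliminable whenever $\P$
and $\B$ are enlarged? Can $E$ be chosen so that its elimination takes
polynomial time? Which hypotheses can be eliminated if, as for $cp=c$, we
allow a substitution to be applied to the remaining ones?

\begin{thebibliography}{99}

\bibitem{AZG25}
A.~Azevedo de Amorim, C.~Zhang, and M.~Gaboardi.
Kleene algebra with commutativity conditions is undecidable.
In \emph{Proc. CSL}, 2025. arXiv:2411.15979.

\bibitem{Buc62}
J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
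In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11.
Stanford University Press, 1962.

\bibitem{CK26}
L.~Chung and T.~Kapp\'e.
Partial reductions for Kleene algebra with linear hypotheses.
arXiv:2601.14114, 2026.

\bibitem{Coh94}
E.~Cohen.
Hypotheses in Kleene algebra.
Technical report, Bellcore, 1994.

\bibitem{Con71}
J.~H. Conway.
\emph{Regular Algebra and Finite Machines}.
Chapman and Hall, 1971.

\bibitem{DKPP19}
A.~Doumane, D.~Kuperberg, D.~Pous, and P.~Pradic.
Kleene algebra with hypotheses.
In \emph{Proc. FoSSaCS}, 2019.

\bibitem{Har05}
C.~Hardin.
Modularizing the elimination of $r=0$ in Kleene algebra.
\emph{Logical Methods in Computer Science}, 1(3:4), 2005.

\bibitem{HK03}
C.~Hardin and D.~Kozen.
On the complexity of the Horn theory of REL.
Technical report, Cornell University, 2003.

\bibitem{Koz90}
D.~Kozen.
On Kleene algebras and closed semirings.
In \emph{Proc. MFCS}, 1990.

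\bibitem{Koz94}
D.~Kozen.
A completeness theorem for Kleene algebras and the algebra of regular events.
\emph{Information and Computation}, 110(2):366--390, 1994.

\bibitem{Koz97}
D.~Kozen.
Kleene algebra with tests.
\emph{ACM Transactions on Programming Languages and Systems},
19(3):427--443, 1997.

\bibitem{Koz00}
D.~Kozen.
On Hoare logic and Kleene algebra with tests.
\emph{ACM Transactions on Computational Logic}, 1(1):60--76, 2000.

\bibitem{Koz02}
D.~Kozen.
On the complexity of reasoning in Kleene algebra.
\emph{Information and Computation}, 179:152--162, 2002.

\bibitem{KM14}
D.~Kozen and K.~Mamouras.
Kleene algebra with equations.
In \emph{Proc. ICALP}, 2014.

\bibitem{KS96}
D.~Kozen and F.~Smith.
Kleene algebra with tests: completeness and decidability.
In \emph{Proc. CSL}, 1996.

\bibitem{Kuz23}
S.~L. Kuznetsov.
On the complexity of reasoning in Kleene algebra with commutativity
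conditions.
In \emph{Proc. ICTAC}, 2023.

\bibitem{MPW26}
L.~Mulder, D.~Pous, and J.~Wagemaker.
Continuous algebras with hypotheses.
In \emph{Proc. CONCUR}, 2026. arXiv:2605.18450.

\bibitem{Nak25}
Y.~Nakamura.
Undecidability of the emptiness problem of deterministic propositional while
programs with graph loop: hypothesis elimination using loops.
arXiv:2504.20415.

\bibitem{PRW24}
D.~Pous, J.~Rot, and J.~Wagemaker.
On tools for completeness of Kleene algebra with hypotheses.
\emph{Logical Methods in Computer Science}, 20(2:8), 2024.

\bibitem{Rog67}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{Ros90}
K.~I. Rosenthal.
\emph{Quantales and Their Applications}.
Longman, 1990.

\bibitem{XZKW26}
H.~Xu, C.~Zhou, Z.~Kincaid, and D.~Walker.
Kleene algebra with transitive commutativity conditions.
arXiv:2607.09635, 2026.

\end{thebibliography}

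\end{document}
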